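\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}

\begin{document}
\title{On the second coefficient of the $F$-signature function}
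\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Frobenius splitting numbers of a $d$-dimensional normal local ring, essentially of finite type over an $F$-finite field, have the form $sp^{ed}+\beta p^{e(d-1)}+O(p^{e(d-2)})$. This answers a question of Polstra and Tucker at every point of every normal variety, with no hypothesis on the canonical class. The main step is a linear bound for the generating degrees of divisorial ideals in strongly $F$-regular rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be an $F$-finite local domain of prime characteristic $p>0$ and Krull dimension $d$. Throughout, $q$ stands for $p^e$. For a finitely generated module $M$ let $a_e(M)$ be the largest rank of a free direct summand of the Frobenius pushforward $F^e_*M$, divided by $[k:k^q]$. The function $e\mapsto a_e(R)$ is the \emph{$F$-signature function} of $R$, \cite{SVdB97,HL02}. Tucker proved that the \emph{$F$-signature} $s(R)=\lim a_e(R)/q^d$ exists, \cite{Tuc12}. It is positive exactly when $R$ is strongly $F$-regular,\footnote{That is, for each $0\neq c\in R$ there is an $e\geq 1$ and an $R$-linear map $F^e_*R\to R$ sending $F^e_*c$ to $1$.} \cite{AL03}, and $a_e(R)=s(R)q^d+O(q^{d-1})$, \cite{PT18}.

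More is known about Hilbert--Kunz functions. If $R$ is normal with perfect residue field and $I$ is $\fm$-primary, then Huneke, McDermott, and Monsky showed that $\ell(R/I^{[q]})$ has a well-defined term of order $q^{d-1}$, with an error of order $q^{d-2}$, \cite{HMM04}. Polstra and Tucker asked if the $F$-signature function behaves in the same way, \cite[Section~7]{PT18}.

\begin{question}[The second coefficient problem]\label{question}
Let $R$ be an $F$-finite normal local domain of dimension $d$. Is there a real number $\beta$ such that
\[
a_e(R)=s(R)q^d+\beta q^{d-1}+O(q^{d-2})?
\]
\end{question}

The answer is yes when $a_e(R)$ is a difference of two Hilbert--Kunz functions. Such comparisons were developed for Gorenstein rings in \cite{HL02}, for normal semigroup rings in \cite{Sin05}, and for graded rings and rings which are $\mathbb{Q}$-Gorenstein on the punctured spectrum in \cite{AE06,Yao06}. Quotient singularities are treated in \cite{CDS19}. The obstacle in general is that $\Hom_R(F^e_*R,R)$ is a symbolic power of an anti-canonical ideal, and these symbolic powers are not known to form a Noetherian algebra, even if $R$ is strongly $F$-regular. Our main result answers Question~\ref{question} for all rings coming from algebraic geometry. We write $K$ for a canonical divisor of $R$.

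\begin{Theoremx}\label{Main A}
Let $(R,\fm,k)$ be an $F$-finite normal local domain of Krull dimension $d\geq 2$. Assume one of the following:
\begin{enumerate}
\item $R$ is essentially of finite type over an $F$-finite field;
\item the anti-canonical algebra\footnote{For a Weil divisor $D$ we put $R(D)=\{f\mid \di(f)+D\geq 0\}\cup\{0\}$. The anti-canonical algebra is $\bigoplus_{n\geq 0}R(-nK)$. If $M$ has rank $r$, then $\det M$ is the class of a divisor $D$ with $R(D)\cong(\bigwedge^rM)^{**}$.} of $R$ is Noetherian on the punctured spectrum.
\end{enumerate}
Then there is a group homomorphism $\theta:\Cl(R)\to\RR$ such that every finitely generated reflexive module $M$ of rank $r$ satisfies
\begin{equation}\label{main formula}
a_e(M)=r\,s(R)q^d+\Big(\theta(\det M)-\frac r2\,\theta(K)\Big)q^{d-1}+O(q^{d-2}).
\end{equation}
In particular, Question~\ref{question} has a positive answer for $R$, with $\beta=-\theta(K)/2$.
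\end{Theoremx}

\begin{remark}
Normal rings of dimension at most $1$ are regular and have $a_e(R)=q^d$. The numbers $a_e(R)$ do not change under completion, so Question~\ref{question} is also answered for completions of the rings in (1). We do not answer it for arbitrary complete rings. The rings left over are strongly $F$-regular by Lemma~\ref{not SFR}, so they would fall under (2) if the finite generation conjecture \cite[Conjecture~1.4]{AHP23} holds.
\end{remark}

Our approach shares a theme with the work of Aberbach, Huneke, and Polstra on the equality of test ideals, \cite{AHP23}. Their idea is that Frobenius arguments do not need the anti-canonical algebra to be Noetherian. It is enough to control the $n$th symbolic power by bounds which are \emph{linear} in $n$, to take $n$ comparable to $q$, and to use Koszul complexes to dispose of errors with small support. The linear bounds of \cite{AHP23} concern annihilators of local cohomology, and are obtained under hypothesis (2). Ours concern degrees of generators, for which a linear bound turns out to need no finite generation hypothesis at all, see Theorem~\ref{linear generation}. It leads to the following estimate.

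\begin{Theoremx}\label{Main B}
Let $(R,\fm,k)$ be a strongly $F$-regular local ring of Krull dimension $d\geq 2$, essentially of finite type over an $F$-finite field. Let $0\neq c\in R$ and let $\fj$ be an ideal of height at least $2$. There is a constant $C$ such that
\[
\ell\left(\frac{J}{(\fj+\fm^n)J}\right)\leq Cn^{d-2}
\]
for every $n\geq 1$ and every divisorial ideal\footnote{A \emph{divisorial ideal} is an ideal of pure height $1$ or the unit ideal.} $J$ containing $c^n$.
\end{Theoremx}

Theorem~\ref{Main B} is uniform in $J$. Because of this, the expansion (\ref{main formula}) is part of a formula of Riemann--Roch type in which the divisor may grow with $q$, and the homomorphism $\theta$ is a derivative.

\begin{Theoremx}\label{Main C}
Let $R$ be as in Theorem~\ref{Main B}. Let $\Lambda$ be the group generated by a finite set of prime divisors which includes the components of $K$, and give $V=\Lambda\otimes\RR$ the maximum norm. There is a differentiable function $\sigma:V\to\RR$, with locally Lipschitz derivative, such that for each $\rho>0$
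\[
a_e(R(E))=q^d\,\sigma\left(\frac{E-K/2}{q}\right)+O(q^{d-2})
\]
uniformly for $E\in\Lambda$ with $|E|\leq\rho q$. Moreover, $\sigma(0)=s(R)$, and the derivative of $\sigma$ at $0$ agrees with $\theta$ on $\Lambda$.
\end{Theoremx}

\begin{remark}
Several ideas in the proofs are borrowed. The recursion which produces $\theta$ follows \cite{HMM04}, and the role of the canonical class in the Hilbert--Kunz setting is due to Kurano, \cite{Kur06}. Degree estimates for $p^{-e}$-linear maps go back to Anderson and Blickle, \cite{And00,Bli13}. The device of bounding an optimal degree by a fraction of itself plus a constant is modeled on an argument of Popa and Schnell, \cite{PS14}. A function related to $\sigma$, the $F$-signature of a projective variety as its polarization varies, is studied by Lee and Pande in \cite{LP23,LP26}.
\end{remark}

\section{Linear bounds for divisorial ideals}\label{section linear}

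In this section we prove Theorem~\ref{Main B}, together with a substitute for it under hypothesis (2) of Theorem~\ref{Main A}.

Let $\kappa$ be an $F$-finite field and let $S$ be a domain, presented as a quotient of $\kappa[T_1,\ldots,T_N]$. We use the following notation:
\begin{itemize}
\item $\deg f$ is the least degree of a polynomial representing $f\in S$;
\item $S_{\leq j}$ is the $\kappa$-vector space of elements of degree at most $j$, so that $\dim_\kappa S_{\leq j}=O(j^{\dim S})$;
\item a map $\varphi:S\to S$ is \emph{$q^{-1}$-linear} if it is additive and $\varphi(f^qg)=f\varphi(g)$ for all $f,g\in S$.
\end{itemize}
Fix a basis of $\kappa$ over $\kappa^q$. Every polynomial of degree $j$ can be written as
\begin{equation}\label{expansion}
\sum_{\gamma,v}g_{\gamma,v}^q\,\gamma T^v\qquad\text{with }\deg g_{\gamma,v}\leq j/q,
\end{equation}
where $\gamma$ runs through this basis and $v$ runs through $\{0,\ldots,q-1\}^N$. The first lemma is well known, see \cite{And00,Bli13}.

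\begin{lemma}\label{gauge}
Let $q_0>1$ be a power of $p$ and let $\varphi:S\to S$ be $q_0^{-1}$-linear. There is a constant $B$ such that $\deg\varphi^i(f)\leq (\deg f)/q_0^i+B$ for all $f\in S$ and $i\geq 1$.
\end{lemma}

\begin{proof}
Use (\ref{expansion}) with $q=q_0$, and let $B_0\geq 0$ bound the degrees of the finitely many elements $\varphi(\gamma T^v)$. Then $\deg\varphi(f)\leq(\deg f)/q_0+B_0$. Iterating, we may take $B=2B_0$.
\end{proof}

\begin{theorem}\label{linear generation}
Suppose that $S$ is strongly $F$-regular and let $0\neq c\in S$. There is a constant $C$ such that, for all $n\geq 1$, every divisorial ideal of $S$ containing $c^n$ is generated by elements of degree at most $Cn$.
\end{theorem}

\begin{proof}
Choose $q_0>1$ and a $q_0^{-1}$-linear map $\varphi$ with $\varphi(c)=1$, and let $B$ be as in Lemma~\ref{gauge}. Let $J$ be a divisorial ideal containing $c^n$. Let $i\geq 1$ be the least integer with $q_0^{i-1}\geq n$, and put
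\[
q=q_0^i,\qquad u=1+q_0+\cdots+q_0^{i-1},\qquad \psi=\varphi^i.
\]
Then $n\leq u\leq q\leq q_0^2n$. The map $\psi$ is $q^{-1}$-linear. Since $\varphi(c^{1+q_0j})=c^j$ for all $j\geq 0$, we have $\psi(c^u)=1$.

\begin{claim}\label{fixed point}
$J=\psi(c^uJ^{q-1})$.
\end{claim}

\begin{proof}[Proof of Claim]
If $f\in J$, then $f^q\in J^{q-1}$ and $f=\psi(c^uf^q)$. For the other containment, note that $c^u\in J$, so it is enough to show $\psi(J^q)\subseteq J$. The ring $S$ is normal and $J$ is divisorial, so this can be checked at each height $1$ prime $P$. There $JS_P$ is generated by one element $g$, and $\psi(g^qS_P)\subseteq gS_P$.
\end{proof}

Let $t$ be the least integer such that $J$ is generated by elements of degree at most $t$. The ideal $c^uJ^{q-1}$ is generated by elements $h$ of degree at most $q\deg c+(q-1)t$. By (\ref{expansion}) and Claim~\ref{fixed point}, the ideal $J$ is generated by the elements $\psi(\gamma T^vh)$. Lemma~\ref{gauge} bounds their degrees, and the minimality of $t$ gives
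\[
t\leq \frac{Nq+q\deg c+(q-1)t}{q}+B.
\]
Therefore $t\leq q(N+\deg c+B)\leq q_0^2(N+\deg c+B)\,n$.
\end{proof}

Theorem~\ref{linear generation} places a spanning set of $J/\fm^nJ$ inside a vector space of dimension $O(n^d)$. A regular sequence of length two then saves a factor of $n^2$.

\begin{proof}[Proof of Theorem~\ref{Main B}]
Write $R=S_\fn$, where $S$ is a domain of finite type over an $F$-finite field $\kappa$. The strongly $F$-regular locus is open by \cite[Theorem~3.3]{HH89}, so we may assume that $S$ is strongly $F$-regular. Choose elements $z_1,\ldots,z_l\in S$ whose images form a transcendence basis of $k$ over $\kappa$. After replacing $\kappa$ by $\kappa(z_1,\ldots,z_l)$ and localizing $S$ accordingly, we may assume that $\fn$ is maximal and $\dim S=d$. Multiplying by a unit of $R$, we may assume $c\in S$. Choose $x,y\in\fn$ which belong to $\fj$ and generate an ideal of height $2$ in $R$. The constants $C_i$ below do not depend on $n$ or $J$.

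The ideal $J_0=J\cap S$ is divisorial and contains $c^n$. By Theorem~\ref{linear generation} it is generated in degrees at most $C_1n$. For each $i$ the ideal $\fn$ contains a monic polynomial in $T_i$, so $S/\fn^n$ is spanned over $\kappa$ by monomials of degree at most $C_2n$. Hence $J/\fm^nJ=J_0/\fn^nJ_0$ is spanned by the image of $J_0\cap S_{\leq C_3n}$. We can therefore choose
\[
f_1,\ldots,f_h\in J_0\cap S_{\leq C_3n}
\]
whose images form a $\kappa$-basis of $J/((x,y)+\fm^n)J$. The length we wish to bound is at most $h$.

Since $J$ is a reflexive module over a normal domain, $x,y$ is a $J$-regular sequence. Thus the natural map
\[
\frac{J}{(x,y)J}[X,Y]\longrightarrow\bigoplus_{\nu\geq 0}\frac{(x,y)^\nu J}{(x,y)^{\nu+1}J}
\]
is an isomorphism, \cite[Theorem~1.1.8]{BH93}. The elements $f_1,\ldots,f_h$ are linearly independent over $\kappa$ modulo $(x,y)J$. It follows that the $hn^2$ elements
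\[
x^iy^jf_a,\qquad 0\leq i,j<n,\quad 1\leq a\leq h,
\]
are linearly independent over $\kappa$: in a nontrivial relation, the terms with $i+j$ least would give a nonzero element in the kernel of the map above. All of these elements lie in $S_{\leq C_4n}$. Therefore $hn^2\leq C_5n^d$.
\end{proof}

\begin{corollary}\label{uniform corollary}
Let $R$ be as in Theorem~\ref{Main B}. Fix an ideal $\fj$ of height at least $2$, a finite set of prime divisors, and $\rho>0$. Then
\[
\ell\left(\frac{R(E)}{(\fj+\fm^{[q]})R(E)}\right)=O(q^{d-2}),
\]
uniformly for divisors $E$ supported on the given set whose coefficients have absolute value at most $\rho q$.
\end{corollary}

\begin{proof}
Choose $0\neq c\in R$ vanishing along the given prime divisors. Choose an integer $b\geq\rho$ such that $\fm$ is generated by $b$ elements. The module $R(E)$ is isomorphic to $J=c^{bq}R(E)$, which is a divisorial ideal of $R$ containing $c^{2bq}$. Since $\fm^{2bq}\subseteq\fm^{[q]}$, we may apply Theorem~\ref{Main B} with $n=2bq$.
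\end{proof}

\begin{remark}
Take $\fj=\fm$ in Theorem~\ref{Main B}. For every ideal $I$ of pure height $1$, we find that $I^{(n)}$ is generated by $O(n^{d-2})$ elements. The exponent cannot be improved. In $k[x,y,z,w]/(xy-zw)$, the $n$th symbolic power of $(x,z)$ requires $n+1$ generators at the origin.
\end{remark}

For rings which are not of finite type there is no notion of degree. In its place we use the linear growth of primary decompositions, due to Swanson, \cite{Swa97}, in the following form proved by Yao.

\begin{theorem}[\cite{Yao02}]\label{linear growth}
Let $\fa_1,\ldots,\fa_t$ be ideals of a Noetherian ring. There is an integer $C$ such that each ideal $\fa_1^{n_1}\cdots\fa_t^{n_t}$ has a primary decomposition in which, for every prime $P$, the $P$-primary component contains $P^{C(n_1+\cdots+n_t)}$.
\end{theorem}

\begin{proposition}\label{punctured}
Let $(R,\fm,k)$ be an $F$-finite normal local domain of Krull dimension $d\geq 2$ whose anti-canonical algebra is Noetherian on the punctured spectrum. For every divisor $D$ and every ideal $\fj$ of height at least $2$,
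\[
\ell\left(\frac{R(D-qK)}{(\fj+\fm^{[q]})R(D-qK)}\right)=O(q^{d-2}).
\]
\end{proposition}

\begin{proof}
We may take $K$ to be effective and nonzero. As in the proof of \cite[Corollary~2.7]{AHP23}, there is an $m\geq 1$ such that the ordinary and symbolic powers of $\fa=R(-mK)$ agree at every non-maximal prime. We treat each residue class of $q$ modulo $m$ separately, absorbing the remainder into $D$. After a linear equivalence we may assume that $-D$ is effective. Put $J_n=R(D-nmK)\subseteq\fa^{(n)}$. It is enough to prove that
\[
\ell\big(J_n/(\fj+\fm^{bn})J_n\big)=O(n^{d-2})
\]
for each fixed integer $b\geq 1$.

If $f\in\fm$, then $\bigoplus_n(J_n)_f$ is an ideal of the Noetherian ring $\bigoplus_n\fa_f^n$. Letting $f$ run through generators of $\fm$, we find an $n_0$ such that $J_n/\fa^{n-n_0}J_{n_0}$ has finite length for all $n\geq n_0$. Choose $0\neq x\in\fj\cap\fm$ which does not vanish along any component of $D$ or $K$, and choose $y\in\fj\cap\fm$ so that $(x,y)$ has height $2$. Then $x$ is a nonzerodivisor on $R/J_n$, and so $J_n'=J_n/xJ_n$ is an ideal of $R'=R/xR$.

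For $n>n_0$ put $\fb_n=\fm^{bn}\fa^{n-n_0}J_{n_0}R'$. The module $J'_n/\fb_n$ has finite length, so $J'_n$ lies in every primary component of $\fb_n$ other than the $\fm$-primary one. Theorem~\ref{linear growth} provides a $C$, independent of $n$, such that
\[
J'_n\cap\fm^{Cn}R'\subseteq\fb_n\subseteq\fm^{bn}J'_n.
\]
Let $W$ be the image of $J_n'$ in $Q=R'/\fm^{Cn}R'$. Then $W$ maps onto $J_n'/\fm^{bn}J_n'$. Both $W$ and $Q$ have finite length, so
\[
\ell\big(J_n/(\fj+\fm^{bn})J_n\big)\leq\ell(W/yW)=\ell(0:_Wy)\leq\ell(0:_Qy)=\ell(Q/yQ).
\]
The last length is $O(n^{d-2})$ because $R/(x,y)$ has dimension $d-2$.
\end{proof}

\section{Frobenius splitting numbers and Koszul homology}\label{section Koszul}

Throughout this section $(R,\fm,k)$ is an $F$-finite normal local domain of Krull dimension $d\geq 2$, and $[k:k^p]=p^\alpha$. For a divisor $E$ we abbreviate $a_e(R(E))$ to $a_e(E)$. This number depends only on the class of $E$.

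\subsection{Splitting numbers}
For a finitely generated module $M$ put
\[
I_e(M)=\{\eta\in M\mid \varphi(F^e_*\eta)\in\fm\text{ for all }\varphi\in\Hom_R(F^e_*M,R)\}
\]
and $G_e(M)=M/I_e(M)$. The submodule $I_e(M)$ contains $\fm^{[q]}M$. The largest rank of a free summand of a finitely generated module $N$ is the rank of the evaluation pairing $N\times\Hom_R(N,R)\to k$. Applied to $N=F^e_*M$, this gives the familiar formula
\[
a_e(M)=\ell(G_e(M)).
\]
Every $R$-linear map $M\to M'$ carries $I_e(M)$ into $I_e(M')$. Hence $G_e$ is an additive $R$-linear functor. Directly from the definition of $a_e$,
\begin{equation}\label{shift}
a_e(F_*M)=p^\alpha a_{e+1}(M).
\end{equation}

Question~\ref{question} has content only for strongly $F$-regular rings.

\begin{lemma}\label{not SFR}
If $R$ is not strongly $F$-regular, then $a_e(M)=O(q^{d-2})$ for every finitely generated module $M$.
\end{lemma}

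\begin{proof}
The ideal $\fj$ of the singular locus has height at least $2$. If $0\neq c\in\fj$, then $R_c$ is regular, and a map $F^e_*R\to R$ sending $F^e_*c$ to a unit would force $R$ to be strongly $F$-regular, \cite[Theorem~3.3]{HH89}. Thus $\fj\subseteq I_e(R)$. Applying functoriality to the maps $R\to M$ gives $\fj M\subseteq I_e(M)$. Therefore $a_e(M)\leq\ell(M/(\fj+\fm^{[q]})M)=O(q^{d-2})$.
\end{proof}

Duality for the Frobenius map, see \cite{ST12}, provides isomorphisms of $F^e_*R$-modules
\begin{equation}\label{duality}
\Hom_R(F^e_*R(E),R)\cong F^e_*R\big((1-q)K-E\big).
\end{equation}
We record two consequences. The first explains how the anti-canonical symbolic powers enter the problem.

\begin{lemma}\label{socle}
Let $E$ be a divisor, $\fj$ an ideal, and $L=R((1-q)K-E)$. Then
\[
\ell\big(0:_{G_e(R(E))}\fj\big)\leq\ell\big(L/(\fj+\fm^{[q]})L\big).
\]
\end{lemma}

\begin{proof}
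Identify $F^e_*L$ with $\Hom_R(F^e_*R(E),R)$. For $\eta\in R(E)$ and $\varphi\in L$, let $\langle\eta,\varphi\rangle\in k$ be the residue of $\varphi(F^e_*\eta)$. This pairing has left kernel $I_e(R(E))$, it vanishes when $\varphi\in\fm^{[q]}L$, and $\langle f\eta,\varphi\rangle=\langle\eta,f\varphi\rangle$ for all $f\in R$. Thus an element of $G_e(R(E))$ killed by $\fj$ pairs to zero with $(\fj+\fm^{[q]})L$. We obtain an injection of $k$-vector spaces
\[
F^e_*\big(0:_{G_e(R(E))}\fj\big)\longrightarrow\Hom_k\Big(F^e_*\big(L/(\fj+\fm^{[q]})L\big),k\Big).
\]
Compare dimensions and divide by $q^\alpha$.
\end{proof}

The second consequence is known, compare \cite{HMM04,Kur06}.

\begin{lemma}\label{determinants}
Let $\Gamma=\det F_*R$. For every divisor $D$ the module $F_*R(D)$ is reflexive of rank $p^{d+\alpha}$, and in $\Cl(R)$ we have
\[
\det F_*R(D)=\Gamma+p^{d+\alpha-1}D,\qquad 2\Gamma=p^{d+\alpha-1}(p-1)K.
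\]
\end{lemma}

\begin{proof}
The module $F_*R(D)$ is torsion-free and $(S_2)$, hence reflexive. If $P$ is a prime of height $h$, then its residue field has degree $p^{d-h+\alpha}$ over its subfield of $p$th powers, \cite[Proposition~2.3]{Kun76}. Taking $P=0$ gives the rank. If $P$ is a prime divisor, then $F_*R(D)/F_*R(D-P)$ is supported on $P$ and has length $p^{d+\alpha-1}$ at its generic point. Adding $P$ to $D$ therefore adds $p^{d+\alpha-1}P$ to the determinant, and the first formula follows. Taking determinants in (\ref{duality}) with $e=1$ and $E=0$ now gives $-\Gamma=\Gamma+p^{d+\alpha-1}(1-p)K$.
\end{proof}

\subsection{Approximate additivity}
The functor $G_e$ is neither left nor right exact. It does preserve homotopies, and this allows us to measure its failure of exactness by Koszul homology. Given $x,y\in R$ and a module $N$ of finite length, put $h_i(N)=\ell(H_i(x,y;N))$. Then
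\[
h_0(N)=\ell(N/(x,y)N),\qquad h_2(N)=\ell(0:_N(x,y)),\qquad h_1(N)=h_0(N)+h_2(N),
\]
where the last equality holds because the Koszul complex has Euler characteristic $\ell(N)-2\ell(N)+\ell(N)=0$. The next lemma uses a splitting, for complexes, similar to the splitting of Koszul complexes in \cite[Lemma~3.4]{AHP23}.

\begin{lemma}\label{Koszul}
Let $N_\bullet:0\to N_2\to N_1\to N_0\to 0$ be a complex of modules of finite length. Suppose that multiplication by $x$ and multiplication by $y$ on $N_\bullet$ are both null-homotopic. Then
\[
|\ell(N_0)-\ell(N_1)+\ell(N_2)|\leq h_0(N_0)+h_2(N_0)+h_0(N_1)+h_2(N_2).
\]
\end{lemma}

\begin{proof}
The homology modules $H_i$ of $N_\bullet$ are killed by $(x,y)$. Since $H_0$ is a quotient of $N_0$ and $H_2$ is a submodule of $N_2$,
\[
\ell(H_0)+\ell(H_2)\leq h_0(N_0)+h_2(N_2).
\]
The cone of a null-homotopic endomorphism of $N_\bullet$ is isomorphic to $N_\bullet\oplus N_\bullet[1]$. Using this for $x$ and then for $y$, we see that $N_\bullet$ is a direct summand of its tensor product with the Koszul complex on $x,y$. That tensor product is filtered by the Koszul complexes of the modules $N_i$, shifted by $i$. Therefore
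\[
\ell(H_1)\leq h_1(N_0)+h_0(N_1)=h_0(N_0)+h_2(N_0)+h_0(N_1).
\]
The lemma follows since $\sum(-1)^i\ell(N_i)=\sum(-1)^i\ell(H_i)$.
\end{proof}

\begin{lemma}\label{Bourbaki}
Let $M$ be a finitely generated reflexive module of rank $r\geq 1$ and let $\Delta$ be a divisor representing $\det M$. There are a complex
\[
0\to R^{r-1}\to M\to R(\Delta)\to 0
\]
and elements $x,y\in\fm$, generating an ideal of height $2$, whose actions on this complex are null-homotopic.
\end{lemma}

\begin{proof}
By \cite[Chapter~VII, \S4, Theorem~6]{Bou72} there is an exact sequence $0\to R^{r-1}\to M\to\fb\to 0$ in which $\fb$ is an ideal. Comparing determinants gives $\fb^{**}\cong R(\Delta)$. Composing $M\to\fb$ with $\fb\subseteq\fb^{**}$ yields a complex as displayed, and it is split exact at every prime of height at most $1$. Its chain endomorphisms modulo homotopy form a finitely generated module, whose formation commutes with localization. This module vanishes at all primes of height at most $1$, so we may choose $x$ and $y$ in its annihilator.
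\end{proof}

For a divisor $E$ put $M(E)=(M\otimes_RR(E))^{**}$. This is an additive $R$-linear functor of $M$. It takes $R(D)$ to $R(D+E)$ and $F_*R(D)$ to $F_*R(D+pE)$, since the natural maps between these reflexive modules are isomorphisms in codimension $1$.

\begin{proposition}\label{additivity}
Let $M$, $r$, $\Delta$, $x$, and $y$ be as in Lemma~\ref{Bourbaki}. Put
\[
\lambda_e(N)=\ell\big(N/((x,y)+\fm^{[q]})N\big),\qquad\lambda_e(E)=\lambda_e(R(E)).
\]
Then for every $e$ and every divisor $E$,
\begin{multline*}
|a_e(M(E))-(r-1)a_e(E)-a_e(E+\Delta)|\leq\lambda_e(M(E))+\lambda_e(E+\Delta)\\
+\lambda_e\big((1-q)K-E-\Delta\big)+(r-1)\lambda_e\big((1-q)K-E\big).
\end{multline*}
\end{proposition}

\begin{proof}
Twist the complex of Lemma~\ref{Bourbaki} by $E$ and apply $G_e$. Both functors are additive and $R$-linear, so $x$ and $y$ remain null-homotopic on the resulting complex
\[
0\to G_e(R(E))^{r-1}\to G_e(M(E))\to G_e(R(E+\Delta))\to 0.
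\]
Now use Lemma~\ref{Koszul}. We have $h_0(G_e(N))\leq\lambda_e(N)$ for every $N$, because $G_e(N)$ is a quotient of $N/\fm^{[q]}N$. The two terms involving $h_2$ are bounded by Lemma~\ref{socle}.
\end{proof}

\section{Existence of the second coefficient}\label{section second}

We first deduce the expansion (\ref{main formula}) from a single growth condition on the anti-canonical symbolic powers. Section~\ref{section linear} verifies this condition, and Theorem~\ref{Main A} follows. We then repeat the argument with a varying divisor to prove Theorem~\ref{Main C}. In this section $\approx$ denotes equality up to a term which is $O(q^{d-2})$.

\subsection{A criterion for the second coefficient}

\begin{theorem}\label{criterion}
Let $(R,\fm,k)$ be an $F$-finite normal local domain of Krull dimension $d\geq 2$. Suppose that for every divisor $D$ and every ideal $\fj$ of height $2$,
\[
\ell\left(\frac{R(D-qK)}{(\fj+\fm^{[q]})R(D-qK)}\right)=O(q^{d-2}).
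\]
Then there is a homomorphism $\theta:\Cl(R)\to\RR$ such that (\ref{main formula}) holds for every finitely generated reflexive module $M$.
\end{theorem}

\begin{proof}
The implied constants may depend on the modules and divisors involved, but not on $e$. Put $\delta_e(D)=a_e(D)-a_e(R)$.

Apply Proposition~\ref{additivity} with $E=0$. The first two terms on its right side are $O(q^{d-2})$, since they involve fixed modules and $\dim R/(x,y)=d-2$. The other two are $O(q^{d-2})$ by hypothesis. Hence every reflexive module $M$ of rank $r$ satisfies
\begin{equation}\label{rank and det}
a_e(M)\approx r\,a_e(R)+\delta_e(\det M).
\end{equation}
For $M=R(D)\oplus R(D')$ this says that
\begin{equation}\label{delta additive}
\delta_e(D+D')\approx\delta_e(D)+\delta_e(D').
\end{equation}
Next take $M=F_*R(D)$. By (\ref{shift}), (\ref{rank and det}), (\ref{delta additive}), and Lemma~\ref{determinants},
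\begin{equation}\label{recursion}
a_{e+1}(D)\approx p^da_e(R)+p^{d-1}\Big(\delta_e(D)+\frac{p-1}{2}\,\delta_e(K)\Big).
\end{equation}

Subtracting the case $D=0$ of (\ref{recursion}) from the general case gives $\delta_{e+1}(D)\approx p^{d-1}\delta_e(D)$. Consecutive terms of the sequence $\delta_e(D)/q^{d-1}$ therefore differ by $O(1/q)$. Summing a geometric series, we see that the sequence has a limit $\theta(D)$ and that
\begin{equation}\label{theta}
\delta_e(D)\approx\theta(D)q^{d-1}.
\end{equation}
By (\ref{delta additive}), the function $\theta$ is a homomorphism on $\Cl(R)$.

Finally, put $b_e=a_e(R)+\frac12\theta(K)q^{d-1}$. The case $D=0$ of (\ref{recursion}), combined with (\ref{theta}), gives
\[
b_{e+1}\approx p^da_e(R)+p^{d-1}\Big(\frac{p-1}{2}+\frac12\Big)\theta(K)q^{d-1}=p^db_e.
\]
Thus consecutive terms of $b_e/q^d$ differ by $O(q^{-2})$. The limit of this sequence is $s(R)$, and so $b_e\approx s(R)q^d$. Together with (\ref{rank and det}) and (\ref{theta}), this proves (\ref{main formula}).
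\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main A}]
If $R$ is not strongly $F$-regular, then (\ref{main formula}) holds with $s(R)=0$ and $\theta=0$ by Lemma~\ref{not SFR}. Otherwise, the hypothesis of Theorem~\ref{criterion} holds by Corollary~\ref{uniform corollary} in case (1), and by Proposition~\ref{punctured} in case (2).
\end{proof}

The following standard example shows that the second coefficient can be nonzero and that the error term is optimal.

\begin{example}
Let $k$ be perfect. Grade $k[u_1,u_2,v_1,v_2,v_3]$ by $\deg u_i=1$ and $\deg v_j=-1$, and let $R$ be the degree zero subring, localized at the origin. Then $d=4$. The free summands of $F^e_*R$ correspond to the monomials of degree zero with all exponents less than $q$, see \cite{Sin05}. Replace the exponent $a$ of each $u_i$ by $q-1-a$. We are then counting the elements of $\{0,\ldots,q-1\}^5$ with sum $2q-2$, so
\[
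a_e(R)=\binom{2q+2}{4}-5\binom{q+2}{4}=\frac{11}{24}q^4+\frac14q^3+\frac1{24}q^2+\frac14q.
\]
\end{example}

\subsection{The second coefficient as a derivative}

\begin{proof}[Proof of Theorem~\ref{Main C}]
The statement for a larger group $\Lambda$ implies the statement for a smaller one. We may therefore assume that $\Lambda$ contains a divisor $\Gamma$ representing $\det F_*R$. Let $P_1,\ldots,P_n$ be the prime divisors generating $\Lambda$. Each estimate below holds for every fixed $\rho>0$, uniformly for arguments of norm at most $\rho q$, with constants depending on $\rho$.

\textbf{Step 1: Second differences.} For $E\in\Lambda$ let $\nabla_{e,E}$ be the linear form on $V$ given by
\[
\nabla_{e,E}(P_i)=a_e(E+P_i)-a_e(E).
\]
Apply Proposition~\ref{additivity} to $M=R(P_i)\oplus R(P_j)$ and $\Delta=P_i+P_j$. The elements $x,y$ do not depend on $E$ or $e$, so Corollary~\ref{uniform corollary} bounds every term on the right side uniformly. We obtain
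\[
\nabla_{e,E+P_j}(P_i)\approx\nabla_{e,E}(P_i).
\]
Sum these estimates along a shortest lattice path from $E$ to $E'$. This gives $\|\nabla_{e,E'}-\nabla_{e,E}\|\leq C|E'-E|q^{d-2}$, and summing once more gives
\[
|a_e(E')-a_e(E)-\nabla_{e,E}(E'-E)|\leq C|E'-E|^2q^{d-2}.
\]
Extend $a_e$ from $\Lambda$ to $V$ by setting
\[
A_e(\eta)=a_e(\lfloor\eta\rfloor)+\nabla_{e,\lfloor\eta\rfloor}(\eta-\lfloor\eta\rfloor).
\]
The two estimates just obtained show that, for $E\in\Lambda$ and $\eta\in V$,
\begin{equation}\label{Taylor}
|A_e(\eta)-a_e(E)-\nabla_{e,E}(\eta-E)|\leq C\big(1+|\eta-E|^2\big)q^{d-2}.
\end{equation}

\textbf{Step 2: Passing from $e$ to $e+1$.} Let $D\in\Lambda$ be one of the finitely many divisors with coefficients in $\{0,\ldots,p\}$. Apply Proposition~\ref{additivity} to $M=F_*R(D)$ and $\Delta=\Gamma+p^{d+\alpha-1}D$. Here $M(E)=F_*R(pE+D)$, and
\[
\lambda_e(M(E))=p^\alpha\,\ell\left(\frac{R(pE+D)}{((x^p,y^p)+\fm^{[pq]})R(pE+D)}\right).
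\]
Corollary~\ref{uniform corollary} again bounds all of the error terms. By (\ref{shift}) and (\ref{Taylor}),
\[
p^\alpha a_{e+1}(pE+D)\approx p^{d+\alpha}a_e(E)+\nabla_{e,E}(\Delta).
\]
The divisor $\Pi=2\Gamma-p^{d+\alpha-1}(p-1)K$ is principal by Lemma~\ref{determinants}. Thus $a_e(E+\Pi)=a_e(E)$, and $\nabla_{e,E}(\Pi)\approx 0$ by (\ref{Taylor}). Consequently,
\begin{equation}\label{twisted recursion}
a_{e+1}(pE+D)\approx p^d\left(a_e(E)+\nabla_{e,E}\Big(\frac{D+(p-1)K/2}{p}\Big)\right).
\end{equation}

Write an arbitrary $\eta\in V$ as $pE+\zeta$, where $E\in\Lambda$ and the coefficients of $\zeta$ lie in $[0,p)$. By definition, $A_{e+1}(\eta)$ is the affine interpolation, with bounded coefficients, of the values $a_{e+1}(pE+D)$ at $D=\lfloor\zeta\rfloor$ and $D=\lfloor\zeta\rfloor+P_i$. The right side of (\ref{twisted recursion}) is an affine function of $D$. Hence (\ref{twisted recursion}) remains true with $A_{e+1}(\eta)$ on the left and $\zeta$ in place of $D$ on the right. Using (\ref{Taylor}) we conclude that
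\begin{equation}\label{real recursion}
A_{e+1}(\eta)\approx p^dA_e\Big(\frac{\eta+(p-1)K/2}{p}\Big).
\end{equation}

Put $\sigma_e(\xi)=q^{-d}A_e(q\xi+K/2)$. Taking $\eta=pq\xi+K/2$ in (\ref{real recursion}) shows that $\sigma_{e+1}-\sigma_e=O(q^{-2})$, uniformly on bounded subsets of $V$. Therefore the functions $\sigma_e$ converge to a function $\sigma$, and $\sigma_e-\sigma=O(q^{-2})$ uniformly on bounded sets. Evaluating at $\xi=(E-K/2)/q$ gives the asserted formula for $a_e(E)$.

\textbf{Step 3: Regularity of $\sigma$.} Let $\xi$ and $\xi'$ range over a bounded set, and put $E_e=\lfloor q\xi+K/2\rfloor$. Dividing (\ref{Taylor}) by $q^d$ gives
\[
|\sigma_e(\xi')-\sigma_e(\xi)-q^{1-d}\nabla_{e,E_e}(\xi'-\xi)|\leq C\big(q^{-2}+|\xi'-\xi|^2\big).
\]
The choices $\xi'=\xi+P_i$ show that the linear forms $q^{1-d}\nabla_{e,E_e}$ are bounded as $e\to\infty$. If $L_\xi$ is the limit of a subsequence of them, then
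\begin{equation}\label{quadratic}
|\sigma(\xi')-\sigma(\xi)-L_\xi(\xi'-\xi)|\leq C|\xi'-\xi|^2.
\end{equation}
Hence $\sigma$ is differentiable at $\xi$ with derivative $L_\xi$. Let $w\in V$ have norm $|\xi'-\xi|$, and apply (\ref{quadratic}) to the pairs $(\xi,\xi')$, $(\xi',\xi'+w)$, and $(\xi,\xi'+w)$. We obtain $|(L_{\xi'}-L_\xi)(w)|\leq 6C|w|^2$. The derivative is therefore locally Lipschitz.

Finally, for a fixed $D\in\Lambda$, Step 2 and (\ref{quadratic}) give
\[
a_e(D)\approx\sigma(0)q^d+L_0(D-K/2)\,q^{d-1}.
\]
Thus $\sigma(0)=s(R)$, and $L_0(D)=\theta(D)$ by (\ref{theta}).
\end{proof}

\end{document}
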